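\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathfrak e}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ari}{\mathrm{ari}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}
\title{Ekma bimoulds, the Steinberg module of $SL_4(\Z)$\\ and Siegel cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

{\bf 1. The ekma bimoulds}. A bimould of depth $d$ is, for us, a rational polynomial in $d$ pairs of variables $w_i=(u_i,v_i)$. Its weight is its degree plus $d$. Ecalle's bracket $\ari$ makes the bimoulds a Lie algebra, graded by weight and depth. Put
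$$
V:=\{f\in\Q[u,v]\ :\ f(u,v)=f(v,u)=f(-u,-v)\},
$$
and let $\e=\bigoplus\e_{k,d}$ be the Lie subalgebra generated by $V$. This is the Lie algebra BEKMA of Burmester, K\"uhn and Schneps [BKS]. It is the analogue, for multiple $q$-zeta values, of the Lie algebra generated by the depth one solutions of the linearized double shuffle equations.

{\bf 2. The dimension conjecture}. Let $m_k$ and $s_k$ be the dimensions of the spaces of modular forms and cusp forms of weight $k$ for $SL_2(\Z)$. Let $D=1/(1-x^2)$, and define numbers $e_{k,d}$ by
\begin{equation}\label{series}
\sum e_{k,d}x^ky^d=\Bigl(1-xD^2y+D\sum_{k\ge4}m_k^2x^k\,y^2-xD\sum_k s_kx^k\,y^3\Bigr)^{-1}.
\end{equation}
Denote by $U\e$ the enveloping algebra of $\e$.

\begin{conjecture}[{[BKS]}]\label{conj}
$\dim (U\e)_{k,d}=e_{k,d}$ for all $k$ and $d$.
\end{conjecture}

The conjecture expresses the expectation that all relations in $\e$ are quadratic. It is modelled on the conjecture of Bachmann and K\"uhn [BK] for multiple $q$-zeta values. In [BKS] it is proved for $d\le2$ and tested by computer for $d\le 6$ in bounded weight. The quadratic relations are described there by pairs of period polynomials, following Zagier.

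We determine the depth three part of $\e$ and show that the conjecture is false.

{\bf 3. Depth three and the cohomology of $SL_4(\Z)$}. Identify the six variables of depth three with a basis of $\Lambda^2\Q^4$:
$$
u_i=e_i\wedge e_4,\qquad v_1=e_2\wedge e_3,\quad v_2=e_3\wedge e_1,\quad v_3=e_1\wedge e_2 .
$$
The Hodge star $\theta$ exchanges $u_i$ and $v_i$ for all $i$, and conjugates $g\in SL_4$ to ${}^tg^{-1}$. Thus
$$
\Gamma:=SL_4(\Z)\rtimes\langle\theta\rangle
$$
acts on the space $P_N$ of homogeneous polynomials of degree $N$ in these variables.

\begin{theorem}\label{A}
For odd $k\ge3$, the Lie algebra homology of $\e$ in weight $k$ and depth three is
$$
H_2(\e)_{k,3}\cong H^5(\Gamma,P_{k-3})^*,\qquad H_3(\e)_{k,3}\cong H^6(\Gamma,P_{k-3})^* .
$$
\end{theorem}

The first space consists of the cubic relations modulo the consequences of the quadratic ones. For even $k$ both homology groups vanish, since $V$ lies in odd weights.

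{\bf 4. Applications to the conjecture}. For even $n\geq 0$ let $W_n$ be the representation of $SL_4$ with highest weight $(n,n,0,0)$. Consider the everywhere unramified cuspidal automorphic representations of $PGL_4/\Q$ with the infinitesimal character of $W_n$. Let $\sigma_n$ be the number of self-dual ones, and $\nu_n$ the number of the others.

By [CR, Chapter 4], which uses Arthur's classification, $\sigma_n$ is the dimension of the space of Siegel cusp forms of weight ${\rm Sym}^n\otimes\det^3$ for $Sp_4(\Z)$. These dimensions were conjectured by Ibukiyama and established by Petersen [P]:
\begin{equation}\label{siegel}
\sum_n\sigma_nx^n=\frac{x^{36}}{(1-x^6)(1-x^8)(1-x^{10})(1-x^{12})}.
\end{equation}

\begin{theorem}\label{B}
Let $k$ be odd. With sums over even $n$ in $[0,k-3]$, one has
$$
\dim H_3(\e)_{k,3}=\sum_n s_{n+2},\qquad \dim H_2(\e)_{k,3}=\sum_n(2\sigma_n+\nu_n).
$$
Consequently $\sum_k\bigl(e_{k,3}-\dim(U\e)_{k,3}\bigr)x^k$ equals
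$$
\frac{2x^{39}}{(1-x^2)(1-x^6)(1-x^8)(1-x^{10})(1-x^{12})}+D\sum_n\nu_nx^{n+3}.
$$
\end{theorem}

\begin{corollary}\label{C}
a) Conjecture \ref{conj} fails in depth three in every odd weight $k\ge39$. The Lie algebra $\e$ is not quadratic.

b) The conjecture of [BKS] describing the depth-graded Lie algebra of alternil swap-invariant bimoulds, by generators and a Hilbert series, is false.
\end{corollary}

We do not compute the numbers $\nu_n$. The first failure in depth three is in weight $39$ exactly when $\nu_n=0$ for $n\le34$. The failure in all large odd weights needs neither Arthur's classification nor (\ref{siegel}); see s.~7.3.

{\bf Remark}. Goncharov [G] computed the depth three cohomology of his dihedral Lie coalgebra in terms of $GL_3(\Z)$. We use his eight-term element and its expression through two Voronoi cells. Ilin and Ono [IO] study a conjecture of Bachmann and van Ittersum on ternary polynomial relations and periods of cusp forms. That work is close to our statement on $H_3$, for which we claim no novelty. The new statement is the one on $H_2$. Detecting cuspidal cohomology by Lefschetz numbers is a classical method, see [BLS].

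\section{Properties of the bracket}

{\bf 1. Formulas in depth two and three}. Each substitution in the definition of $\ari$ is an integral change of basis of the $u_i$ together with the dual change of the $v_i$. So it suffices to record the former. If $x_1,\dots,x_d$ is a basis of $\bigoplus\Z u_i$, we write $\Phi(x_1,\dots,x_d)$ for the result of substituting this basis and its dual basis in a bimould $\Phi$. We abbreviate $u_{12}=u_1+u_2$, and so on.

The following formulas are the definition [BKS, \S2.2] written out. For $f,g\in V$ and $\Phi=f\wedge g:=f(w_1)g(w_2)-g(w_1)f(w_2)$,
\begin{equation}\label{two}
\ari(f,g)=\Phi(u_1,u_2)+\Phi(u_2,u_{12})+\Phi(u_{12},u_1).
\end{equation}
For $A$ of depth two, $h\in V$ and $\Psi=A(w_1,w_2)h(w_3)$,
\begin{equation}\label{three}
\begin{split}
\ari(A,h)={}&\Psi(u_1,u_2,u_3)-\Psi(u_1,u_2,u_{123})\\
&+\Psi(u_2,u_3,u_{123})-\Psi(u_2,u_3,u_1)\\
&+\Psi(u_{12},u_3,u_1)-\Psi(u_{12},u_3,u_2)\\
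&+\Psi(u_1,u_{23},u_2)-\Psi(u_1,u_{23},u_3).
\end{split}
\end{equation}
Write $\e_d$ for the depth $d$ part of $\e$. The depth three part of the Chevalley--Eilenberg complex is
\begin{equation}\label{CE}
\Lambda^3V\longrightarrow\e_2\otimes V\longrightarrow\e_3 ,
\end{equation}
and its second arrow is onto.

{\bf 2. Cycles from period polynomials}. Let $p(x,y)=\sum_{i,j\ge1}a_{ij}x^{2i}y^{2j}$ be antisymmetric and homogeneous of degree $n$, with
$$
p(x,y)+p(y,x+y)+p(x+y,x)=0.
$$
By Eichler--Shimura theory such polynomials form a space of dimension $s_{n+2}$. Put $\xi_i=u^{2i}+v^{2i}\in V$.

\begin{lemma}\label{cycles}
The element $z_p=\sum a_{ij}\,1\wedge\xi_i\wedge\xi_j\in\Lambda^3V$ is a cycle.
\end{lemma}

{\bf Proof}. Let $x\mapsto x^\perp$ be the linear map with $u_1^\perp=v_2$ and $u_2^\perp=-v_1$. The basis dual to $(x,y)$ is $(\pm y^\perp,\pm x^\perp)$. Hence, for $i,j\ge0$,
$$
(u^{2i}\wedge v^{2j})(x,y)=x^{2i}(x^\perp)^{2j}-y^{2i}(y^\perp)^{2j}.
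$$
The three-term sum (\ref{two}) kills this bimould. It also kills $p(u_1,u_2)$ and $p(v_1,v_2)$. Therefore $\ari(1,\xi_i)=0$ and $\sum a_{ij}\ari(\xi_i,\xi_j)=0$, which proves the lemma.

\section{The frame complex}

{\bf 1. Definitions}. All modules are over $\Q$. Symbols $[x_1,\dots,x_r]$ in vectors of $\Z^4$ are alternating, and unchanged when a vector is replaced by its negative. Let $F$ be spanned by the symbols of bases of $\Z^4$. Let $\theta$ act on $F$ by passing to the dual basis. Taking apartment classes gives a map $F\to\St$ to the Steinberg module of $\Q^4$.

By Borel--Serre [BS], the rational dualizing module of $\Gamma$ is the top reduced homology of the Tits building, twisted by the orientation character of $SL_4(\R)/SO(4)$. The element $\theta$ acts by $-1$ on the three-dimensional diagonal flat, so it reverses the standard apartment. It also reverses the orientation of the nine-dimensional symmetric space. Thus it fixes the standard apartment in the dualizing module. We give $\St$ this action of $\Gamma$. Then $F\to\St$ is equivariant, and
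\begin{equation}\label{duality}
\Ext^i_\Gamma(\St,W)=H^{6-i}(\Gamma,W^*)^*
\end{equation}
for every finite-dimensional module $W$.

For a summand $A\subset\Z^4$ of rank two, define $F(A)\to\St(A)$ in the same way. By Manin's presentation this map is onto, and its kernel is spanned by the elements $[x,y]+[y,x+y]+[x+y,x]$. For an unordered splitting $\Z^4=A\oplus B$ into summands of rank two, concatenation embeds $F(A)\otimes F(B)$ in $F$. Set
$$
\widetilde F:=\bigoplus_{\{A,B\}}F(A)\otimes F(B),\qquad
T:=\ker\Bigl(\widetilde F\longrightarrow\bigoplus_{\{A,B\}}\St(A)\otimes\St(B)\Bigr).
$$
These are $\Gamma$-modules: in rank two, passing to dual bases takes a three-term element to a three-term element, up to sign. Summing the embeddings gives a map $T\to F$.

For a basis $x,y,z$ of $\langle e_1,e_2,e_3\rangle$ put
$$
t(x,y;z):=[x,y,z,e_4]+[y,x+y,z,e_4]+[x+y,x,z,e_4],
$$
placed in the summand $\{\langle x,y\rangle,\langle z,e_4\rangle\}$. The $\Gamma$-module $T$ is generated by $t_0=t(e_1,e_2;e_3)$. Note that
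\begin{equation}\label{cyclic}
t(x,y;z)=t(y,-x-y;z).
\end{equation}
Let $x_i=e_i$ for $i=1,2,3$ and $x_0=-e_1-e_2-e_3$, with indices modulo $4$. Put
$$
c_i=t(x_i,x_{i+1};x_{i+2})-t(x_i,x_{i+1};x_{i-1}),\qquad c=c_0+c_1+c_2+c_3 .
$$
Up to sign, $c$ is the differential of the generator of the rank three modular complex of [G], with $e_4$ appended.

{\bf 2. Exactness}. We use the following theorem of Br\"uck, Miller, Patzt, Sroka and Wilson [BMPSW], in rank four. As $b=(b_1,\dots,b_4)$ runs through the bases of $\Z^4$, let

\begin{itemize}
\item $M_1'$ be spanned by the symbols $[b_1+b_2,b]$;
\item $M_1''$ be spanned by the symbols $[b_1+b_2+b_3,b]$;
\item $M_2'$ be spanned by the symbols $[b_1+b_2,b_3+b_4,b]$;
\item $M_2''$ be spanned by the symbols $[b_1+b_2,b_1+b_3,b]$.
\end{itemize}
Let $\partial$ be the alternating sum of omissions, where a symbol not spanning $\Q^4$ is zero. Then the sequence
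\begin{equation}\label{res}
M_2'\oplus M_2''\longrightarrow M_1'\oplus M_1''\longrightarrow F\longrightarrow\St\longrightarrow0
\end{equation}
is exact.

\begin{proposition}\label{exact}
The sequence $0\to\Q[\Gamma]\,c\to T\to F\to\St\to0$ is exact.
\end{proposition}

{\bf Proof}. The map $\partial:M_1'\to F$ factors through a surjection $\pi:M_1'\to T$. It sends $[x+y,x,y,z,e_4]$ to $t(x,y;z)$ and is $SL_4(\Z)$-equivariant. Let $\tilde c_i\in M_1'$ be the corresponding lift of $c_i$. With $r=[x_0,x_1,x_2,x_3,e_4]\in M_1''$, one computes
\begin{equation}\label{squares}
\begin{split}
\partial[x_1+x_2,x_0,x_1,x_2,x_3,e_4]&=r-\tilde c_1-\tilde c_3,\\
\partial[x_2+x_3,x_0,x_1,x_2,x_3,e_4]&=r+\tilde c_0+\tilde c_2 .
\end{split}
\end{equation}
So $c$ maps to zero in $F$. Also $\partial M_1''\subset\partial M_1'$, which gives exactness at $F$.

Now take an element of $\ker(T\to F)$ and lift it to $\tau\in M_1'$. By (\ref{res}) we have $\tau=\partial\alpha'+\partial\alpha''$ with $\alpha'\in M_2'$ and $\alpha''\in M_2''$.

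All faces of a generator of $M_2'$ lie in $M_1'$, and $\pi$ sends them to a single summand $F(A)\otimes F(B)$. That summand embeds in $F$. Since $\partial^2=0$, we get $\pi\partial\alpha'=0$.

Each generator of $M_2''$ has exactly one face in $M_1''$. Conversely, $r$ is a face of exactly three generators of $M_2''$, obtained by adjoining $x_1+x_2$, $x_2+x_3$ or $x_1+x_3$. The $M_1''$-component of $\partial\alpha''$ vanishes. Hence $\alpha''$ is a combination of differences of two generators with the same oriented face in $M_1''$. After renumbering the $x_i$, any such difference is, up to sign, an $SL_4(\Z)$-translate of the difference of the two symbols in (\ref{squares}). Thus $\pi\tau=\pi\partial\alpha''\in\Q[\Gamma]c$. The proposition is proved.

\section{Relating the frame and Chevalley--Eilenberg complexes}

{\bf 1. Identification of the terms}. Let $P=\bigoplus_{N\ {\rm even}}P_N$. For $g\in GL_3(\Z)$, the matrix ${\rm diag}(g,\det g)$ acts on the $u_i$ by $\det(g)\,g$ and on the $v_i$ by the dual substitution. The factor $\det g$ acts trivially on $P$. So on $P$ these matrices give exactly the substitutions of s.~2.1.

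\begin{lemma}\label{terms}
a) Evaluation at $[e_1,e_2,e_3,e_4]$ gives isomorphisms
$$
\Hom_\Gamma(F,P)=\Lambda^3V,\qquad\Hom_\Gamma(\widetilde F,P)=\Lambda^2V\otimes V.
$$
In the second case we use the summand $\{\langle e_1,e_2\rangle,\langle e_3,e_4\rangle\}$.

b) Evaluation at $t_0$ gives an isomorphism $\Hom_\Gamma(T,P)=\e_2\otimes V$.
\end{lemma}

{\bf Proof}. a) Let $\Gamma_0$ be generated by $\theta$ and the signed permutation matrices of determinant one. The module $F$ is induced from the character of $\Gamma_0$ which is the sign of the underlying permutation and is trivial on $\theta$.

The diagonal matrices negate an even number of the pairs $w_i$. The double transpositions exchange $u_i$ and $v_i$ in two of the pairs, up to such negations, and $\theta$ does so in all three. An even polynomial is therefore invariant under all these elements if and only if it lies in $V^{\otimes3}$. The remaining quotient of $\Gamma_0$ permutes the pairs through the map $S_4\to S_3$, which preserves the sign. This gives the first isomorphism.

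The module $\widetilde F$ is induced from the subgroup of $\Gamma_0$ preserving the partition $\{12\,|\,34\}$. This subgroup is the stabilizer of the plane $\langle u_3,v_3\rangle$, which gives the second isomorphism.

b) By (\ref{two}), the homomorphism attached to $(f\wedge g)\otimes h$ sends $t_0$ to $\ari(f,g)(w_1,w_2)h(w_3)$. Since $t_0$ generates $T$, it remains to show that every homomorphism $T\to P$ extends to $\widetilde F$.

The group $G=SL_2(\Z)\times SL_2(\Z)$ has finite index in the stabilizer of a splitting. By Shapiro's lemma and duality for $G$, the obstruction in degree $N$ lies in a subspace of
$$
\Ext^1_G(\St(A)\otimes\St(B),P_N)=H^1(G,P_N^*)^* .
$$
As a $G$-module, $\Lambda^2\Q^4=(A\otimes B)_\Q\oplus\Q^2$. So $P_N$ is a sum of modules ${\rm Sym}^a\boxtimes{\rm Sym}^a$. For $SL_2(\Z)$ one has $H^0({\rm Sym}^a)=0$ if $a>0$, and $H^1({\rm Sym}^0)=0$. The K\"unneth formula gives $H^1(G,P_N^*)=0$. The lemma is proved.

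{\bf 2. Proof of theorem \ref{A}}. Under lemma \ref{terms}, the map $\Hom_\Gamma(F,P)\to\Hom_\Gamma(T,P)$ is the first arrow of (\ref{CE}), up to sign. By (\ref{three}) and (\ref{cyclic}), evaluation at $c$ is the second arrow. Indeed, the four lines of (\ref{three}) are the values at $c_1,c_2,c_3,c_0$.

Let $Z=\ker(F\to\St)$. By proposition \ref{exact}, the kernel of the second arrow is $\Hom_\Gamma(Z,P)$. The module $F$ is induced from a finite group, hence projective. So we have an exact sequence
$$
0\to\Hom_\Gamma(\St,P)\to\Lambda^3V\to\Hom_\Gamma(Z,P)\to\Ext^1_\Gamma(\St,P)\to0 .
$$
Its outer terms are the depth three parts of $H_3(\e)$ and $H_2(\e)$. The modules $P_N$ are self-dual, so (\ref{duality}) finishes the proof.

\section{The cohomology of $SL_4(\Z)$ with coefficients in $W_n$}

The polynomial $Q=\sum u_iv_i$ is $\Gamma$-invariant, and the harmonic polynomials of degree $n$ form a copy of $W_n$. This makes $W_n$ a $\Gamma$-module. For even $N$,
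\begin{equation}\label{harm}
P_N=\bigoplus_{n\le N,\ n\ {\rm even}}Q^{(N-n)/2}\,W_n .
\end{equation}
By Lee and Szczarba [LS], $H^q(SL_4(\Z),\Q)$ is $\Q$ for $q=0,3$ and is zero otherwise. In particular $\sigma_0=\nu_0=0$. From now on $n\ge2$ is even and coefficients are complex.

{\bf 1. Franke's spectral sequence}. We recall [F, Theorems 14, 18, 19] in our case. Put
$$
(a,b,c,d)=(n+3,\,n+2,\,1,\,0).
$$
Partition this set into blocks. Write each block in decreasing order, and arrange the blocks so that their means weakly increase. Arrangements that differ by exchanging blocks of equal mean are counted once. Let $\ell$ be the number of pairs of entries in which the smaller precedes the larger. Subtracting $(3,2,1,0)$ from the sequence gives a dominant weight $\mu_i$ for each block, of size $r_i$. Consider
$$
\bigotimes_iH^*\bigl(\mathfrak{sl}_{r_i},SO(r_i);\,L^2_{\rm disc}(PGL_{r_i}(\Z)\backslash PGL_{r_i}(\R))\otimes E_{\mu_i}\bigr),
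$$
where $E_{\mu_i}$ is the representation of $GL_{r_i}$ of highest weight $\mu_i$. Take the subspace on which all the groups $O(r_i)/SO(r_i)$ act by the same sign, and raise its degrees by $\ell$.

The sum of these spaces is the first page of a spectral sequence converging to $H^*(SL_4(\Z),W_n)$. It is a direct sum of spectral sequences indexed by cuspidal supports [FS].

{\bf 2. The terms}. The blocks contribute as follows.

\begin{itemize}
\item A block of size one and weight $\mu$ gives a line in degree $0$, with sign $(-1)^\mu$.
\item Suppose the entries of a block of size two differ by $j$. Cusp forms give $s_{j+1}$ dimensions of each sign in degree $1$. If $j=1$, the weight is some $(\mu,\mu)$, and the constants give a line of sign $(-1)^\mu$ in degree $0$ and a line of the opposite sign in degree $2$. In particular the blocks $ac$ and $bd$ give nothing.
\item A block of size three gives nothing. Its entries are not equally spaced, so its coefficient module is not self-dual, and no unitary representation has cohomology with these coefficients [BW].
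\item For the block of size four, the residual spectrum gives nothing. By [MW] it consists of the constants, which require $n=0$, and of representations built from a cusp form on $GL_2$. That form would have level one and odd weight $n+3$. Each of the $\sigma_n+\nu_n$ cuspidal representations has the same archimedean component $\pi_\infty$, induced from the discrete series of weights $n+4$ and $n+2$. The cohomology of $\pi_\infty\otimes W_n$ has dimension two in each of the degrees $4$ and $5$, and vanishes otherwise [C, Lemme 3.14].
\end{itemize}

The complete first page is therefore:
$$
\begin{array}{l|c|l|c|c}
\text{blocks}&\ell&\text{weights}&\text{degrees}&\text{dimension in each}\\ \hline
abcd&0&(n,n,0,0)&4,\,5&2(\sigma_n+\nu_n)\\
ad|bc&2&(n,-2\,|\,n+1,1)&4&2s_{n+2}s_{n+4}\\
c|ad|b&3&(-2\,|\,n+1,-1\,|\,n+2)&4&s_{n+4}\\
d|bc|a&5&(-3\,|\,n,0\,|\,n+3)&6&s_{n+2}\\
cd|ab&4&(-2,-2\,|\,n+2,n+2)&4,\,8&1\\
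cd|b|a&5&(-2,-2\,|\,n+1\,|\,n+3)&7&1\\
d|c|ab&5&(-3\,|\,{-1}\,|\,n+2,n+2)&7&1\\
d|c|b|a&6&(-3\,|\,{-1}\,|\,n+1\,|\,n+3)&6&1
\end{array}
$$

\begin{proposition}\label{coh}
a) $H^*(SL_4(\Z),W_n)$ is the sum of the first four rows of the table and one further line in degree $4$.

b) The involution $\theta$ acts trivially on $H^6(SL_4(\Z),W_n)$.
\end{proposition}

{\bf Proof}. a) Only the last four rows share a cuspidal support, so differentials occur only among them. They have dimensions $1,0,1,2,1$ in degrees $4,5,6,7,8$. The cohomology vanishes above degree $6$. Hence their terms in degrees $6,7,8$ cancel completely, and the term in degree $4$ survives.

b) The space $\Hom_\Gamma(\St,P)\subset P$ is a torsion-free $\Q[Q]$-module. It contains the cycles $z_p$ of lemma \ref{cycles}. The map $p\mapsto z_p$ remains injective after setting all $v_i=0$, and so modulo $Q$. Hence a basis of the period polynomials gives elements that are independent over $\Q[Q]$. By (\ref{duality}),
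$$
\dim H^6(\Gamma,P_N)\ge\sum_{n\le N}s_{n+2}.
$$
By a) and (\ref{harm}), the right side is $\dim H^6(SL_4(\Z),P_N)$. The proposition is proved.

\section{The Lefschetz number of $\theta$}

Let $L(n)$ be the alternating sum of the traces of $\theta$ on $H^*(SL_4(\Z),W_n)$. We compute it in two ways.

{\bf 1. Elements of finite order}.

\begin{lemma}\label{geom}
On the even integers $n\ge0$, the function $L(n)$ is a quasi-polynomial, and $L(n)=-n^3/4320+O(n^2)$.
\end{lemma}

{\bf Proof}. We have $L(n)=2\chi(\Gamma,W_n)-\chi(SL_4(\Z),W_n)$. For either of these groups $G$, Brown's formula [Br] reads
$$
\chi(G,W_n)=\sum_\gamma\chi(Z_G(\gamma))\,{\rm tr}(\gamma^{-1}|W_n).
$$
The sum is over the finitely many conjugacy classes of elements of finite order, and $\chi(Z_G(\gamma))$ is the orbifold Euler characteristic of the centralizer. Moreover
$$
\sum_{n\ge0}{\rm tr}(\gamma|W_n)\,t^n=\frac{1-t^2}{\det(1-t\gamma\,|\,\Lambda^2\Q^4)},
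$$
where the left side includes the harmonic polynomials of odd degree. This rational function has negative degree and poles at roots of unity. So $L$ is a quasi-polynomial.

The elements $\gamma=\pm1$ contribute nothing, because $\chi(SL_4(\Z))=0$ [H]. Any other $\gamma$ has trace $O(n^2)$ unless it acts on $\Lambda^2\Q^4$ as plus or minus a reflection. In that case the trace is $\binom{n+3}{3}$ for even $n$.

Such an element has determinant $-1$, so $\gamma=g\theta$ with $g\in SL_4(\Z)$. It commutes with the symplectic group fixing the axis of the reflection. This means that $hg\,{}^th=g$ for all $h$ in that group, which forces $g$ to be skew-symmetric. Conversely, if $g$ is skew-symmetric, then $g\theta$ is a scalar on each of the two $Sp(g)$-constituents of $\Lambda^2\Q^4$, of dimensions $5$ and $1$. So it is plus or minus a reflection.

Conjugation by $h\in SL_4(\Z)$ replaces $g$ by $hg\,{}^th$. There are thus two classes, distinguished by the Pfaffian $\pm1$. Each centralizer contains $Sp_4(\Z)$ with index two, and $\chi(Sp_4(\Z))=\zeta(-1)\zeta(-3)=-1/1440$ by [H]. The total contribution to $L(n)$ is $-\frac1{720}\binom{n+3}3$. The lemma is proved.

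{\bf 2. Automorphic representations}. Put $m(n)=2\sigma_n+s_{n+2}s_{n+4}$.

\begin{lemma}\label{spec}
For each even $n\geq2$ there are $\tau(n)\in\{0,\pm2\}$ and $\alpha(n),\beta(n)\in\{\pm1\}$ such that
\begin{equation}\label{L}
L(n)=\tau(n)m(n)+s_{n+2}+\alpha(n)s_{n+4}+\beta(n),
\end{equation}
and $\theta$ has trace $-\tau(n)$ on the part of $H^5$ belonging to each self-dual cuspidal representation.
\end{lemma}

{\bf Proof}. Let $J\in SL_4(\Z)$ be antidiagonal with entries $1,-1,1,-1$. On cohomology we may replace $\theta$ by $\theta'=J\theta$. The automorphism $g\mapsto J\,{}^tg^{-1}J^{-1}$ preserves the standard maximal compact subgroups, the upper unipotent subgroup, and its standard generic character. We go through the summands in proposition \ref{coh}.

A cuspidal representation is sent to its dual. So those that are not self-dual contribute trace zero.

Let $\pi$ be self-dual. By multiplicity one, $\theta'$ acts on its space, and it preserves the global Whittaker functional. Write this operator as $\bigotimes A_v$, with each $A_v$ preserving the local Whittaker functional. At a finite place that functional is nonzero on the spherical vector, so $A_v$ fixes this vector. The action on cohomology is therefore determined by $\pi_\infty$ and its normalized operator $A_\infty$, which depend only on $n$.

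Let $\tau(n)$ be the resulting trace in degree $4$. It is the trace of an involution on a plane. The Hodge star identifies the harmonic forms of degrees $4$ and $5$. It anticommutes with $\theta'$, which reverses orientation. So the trace in degree $5$ is $-\tau(n)$, and $\pi$ contributes $2\tau(n)$ to $L(n)$.

The second row of the table is a sum over pairs of eigenforms $f,g$ of weights $n+4$ and $n+2$. For each pair it is the degree $4$ cohomology of the irreducible representation $\pi_f\boxplus\pi_g$, realized by the values of Eisenstein series at the origin. This space is $\theta'$-stable by the functional equation, and its archimedean component is again $\pi_\infty$. Its global Whittaker functional is nonzero. Indeed, that functional is the archimedean Jacquet functional times $L(1,\pi_f\times\pi_g)^{-1}$ on vectors spherical at the finite places [S], and this $L$-function has no pole since $\pi_f\ne\pi_g$. The preceding argument applies, so each pair contributes $\tau(n)$.

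The third row has one line for each eigenform $f$ of weight $n+4$. It is given by Eisenstein series induced from the parabolic of type $(1,2,1)$. The automorphism $\theta'$ preserves this parabolic, and acts on its middle block by $g\mapsto g/\det g$. This fixes every automorphic form on $PGL_2$. So $\theta'$ acts on the line by a sign $\alpha(n)$ that does not depend on $f$.

The fourth row contributes $s_{n+2}$ by proposition \ref{coh} b). The remaining line contributes a sign $\beta(n)$. The lemma is proved.

{\bf 3. The sign}.

\begin{proposition}\label{sign}
$\dim H^5(\Gamma,W_n)=2\sigma_n+\nu_n$.
\end{proposition}

{\bf Proof}. By proposition \ref{coh}, $H^5(SL_4(\Z),W_n)$ is cuspidal. Each pair of distinct dual representations gives two dimensions of $\theta$-invariants. So it suffices to show that $\tau(n)=-2$ whenever $\sigma_n>0$.

By (\ref{siegel}) we have $\sigma_n\sim n^3/17280$ for even $n$. Comparing lemmas \ref{geom} and \ref{spec} gives $\tau(n)=-2$ for all large $n$.

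On the even integers $n\ge2$, the functions $L(n)$, $\sigma_n$, $s_{n+2}$, $s_{n+4}$ are quasi-polynomials. Fix a residue class on which all four are polynomials. Some pair of signs $(\alpha,\beta)$ occurs as $(\alpha(n),\beta(n))$ infinitely often in this class. Hence the polynomial identity
$$
L(n)=-2m(n)+s_{n+2}+\alpha s_{n+4}+\beta
$$
holds on the whole class. Subtracting it from (\ref{L}), we obtain for every even $n\ge2$
$$
(\tau(n)+2)\,m(n)\le2s_{n+4}+2 .
$$
If $\sigma_n>0$, then $n\ge36$, so $s_{n+2}\ge1$ and $m(n)\ge s_{n+4}+2$. The inequality then excludes $\tau(n)=0$ and $\tau(n)=2$. The proposition is proved.

\section{Applications to the dimension conjecture}

{\bf 1. Proof of theorem \ref{B}}. The formulas for $H_3$ and $H_2$ follow from theorem \ref{A}, decomposition (\ref{harm}), and propositions \ref{coh} and \ref{sign}. Next use the identity
$$
\Bigl(\sum\dim(U\e)_{k,d}\,x^ky^d\Bigr)^{-1}=\sum(-1)^i\dim H_i(\e)_{k,d}\,x^ky^d .
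$$
By the depth two theorem of [BKS], the right side agrees modulo $y^3$ with the denominator in (\ref{series}). In depth three $H_1$ vanishes, and the series of $H_3$ is $xD\sum s_kx^k$, exactly as in (\ref{series}). Therefore
\begin{equation}\label{defect}
e_{k,3}-\dim(U\e)_{k,3}=\dim H_2(\e)_{k,3}.
\end{equation}
Inserting (\ref{siegel}) gives the stated series.

{\bf 2. Proof of corollary \ref{C}}. Part a) holds because $\sigma_{36}=1$ and all $\nu_n\ge0$.

The conjecture in b) makes two assertions. The Lie algebra in question should be generated by $V$ and by certain bimoulds $\delta^m(\chi_{f,g})$ of depth four. The Hilbert series of its enveloping algebra should be a rational function that agrees with (\ref{series}) modulo $y^4$. The first assertion identifies its part of depth at most three with that of $\e$. The second then contradicts a).

{\bf 3. A bound independent of the transfer from $Sp_4$}. By proposition \ref{coh}, for even $n\ge2$ the only cohomology of odd degree is $H^5$, and $\chi(SL_4(\Z),W_n)=O(n^2)$. Lemma \ref{geom} then gives
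$$
\dim H^5(\Gamma,W_n)\ge-\chi(\Gamma,W_n)=\frac{n^3}{8640}+O(n^2).
$$
Summing over even $n$ and using (\ref{defect}), we get for odd $k$
$$
e_{k,3}-\dim(U\e)_{k,3}\ \ge\ \frac{k^4}{69120}+O(k^3).
$$
This argument uses neither (\ref{siegel}) nor lemma \ref{spec}.

\vskip 3mm\noindent
{\bf REFERENCES}
\begin{itemize}
\item[{[BK]}] Bachmann H., K\"uhn U.: {\it A dimension conjecture for $q$-analogues of multiple zeta values}, arXiv:1708.07464.
\item[{[BKS]}] Burmester A., K\"uhn U., Schneps L.: {\it Moulds, bimoulds and some Lie algebras}, arXiv:2609.25168.
\item[{[BLS]}] Borel A., Labesse J.-P., Schwermer J.: {\it On the cuspidal cohomology of $S$-arithmetic subgroups of reductive groups over number fields}, Compositio Math. 102 (1996).
\item[{[BMPSW]}] Br\"uck B., Miller J., Patzt P., Sroka R., Wilson J.: {\it On the codimension-two cohomology of $SL_n(\Z)$}, Adv. Math. 451 (2024).
\item[{[Br]}] Brown K.S.: {\it Complete Euler characteristics and fixed-point theory}, J. Pure Appl. Algebra 24 (1982).
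\item[{[BS]}] Borel A., Serre J.-P.: {\it Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973).
\item[{[BW]}] Borel A., Wallach N.: {\it Continuous cohomology, discrete subgroups, and representations of reductive groups}, Ann. of Math. Studies 94 (1980).
\item[{[C]}] Clozel L.: {\it Motifs et formes automorphes: applications du principe de fonctorialit\'e}, in: Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press (1990).
\item[{[CR]}] Chenevier G., Renard D.: {\it Level one algebraic cusp forms of classical groups of small rank}, Mem. Amer. Math. Soc. 237 (2015).
\item[{[F]}] Franke J.: {\it Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).
\item[{[FS]}] Franke J., Schwermer J.: {\it A decomposition of spaces of automorphic forms, and the Eisenstein cohomology of arithmetic groups}, Math. Ann. 311 (1998).
\item[{[G]}] Goncharov A.B.: {\it Multiple polylogarithms, cyclotomy and modular complexes}, Math. Res. Letters 5 (1998); arXiv:1105.2076.
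\item[{[H]}] Harder G.: {\it A Gauss--Bonnet formula for discrete arithmetically defined groups}, Ann. Sci. \'Ecole Norm. Sup. 4 (1971).
\item[{[IO]}] Ilin V., Ono K.: {\it Ternary polynomial relations and periods of cusp forms}, arXiv:2610.19309.
\item[{[LS]}] Lee R., Szczarba R.H.: {\it On the torsion in $K_4(\Z)$ and $K_5(\Z)$}, Duke Math. J. 45 (1978).
\item[{[MW]}] M\oe glin C., Waldspurger J.-L.: {\it Le spectre r\'esiduel de $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).
\item[{[P]}] Petersen D.: {\it Cohomology of local systems on the moduli of principally polarized abelian surfaces}, Pacific J. Math. 275 (2015).
\item[{[S]}] Shahidi F.: {\it Eisenstein series and automorphic $L$-functions}, Amer. Math. Soc. Colloq. Publ. 58 (2010).
\end{itemize}

\end{document}
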